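\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bpi}{\bar{\pi}}

\begin{document}

\title{Irreversible Langevin samplers and large deviations: a time reversal approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Gibbs measure can be sampled with the reversible Langevin diffusion, or with its perturbation by any drift $C$ that leaves the measure invariant. Rey-Bellet and Spiliopoulos showed that such a drift increases the large deviation rate function $I_C$ of the empirical measure, and they computed the gain for measures with a smooth positive density. We give a short proof of their theorem. A path and its time reversal have the same empirical measure, so $I_C=I_{-C}$. The parallelogram law gives $I_C+I_{-C}=2I_0+2K_C$ with an explicit $K_C\ge0$. Hence $I_C=I_0+K_C$ at every probability measure, with no regularity assumption and no approximation. We also determine when the rate function and the asymptotic variance of an observable strictly improve, and show that the first can improve while the second does not.
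\end{abstract}

\maketitle

\textbf{AMS}: 60F10, 60J25, 60J60, 65C05

\section{Introduction}\label{S:Intro}

Expectations with respect to a Gibbs measure $\bpi(dx)\propto e^{-2U(x)}dx$ are commonly estimated by averaging along a long trajectory of an ergodic Markov process. A convenient family of processes for this purpose is
\begin{equation}\label{Eq:SDE}
dX_t=\left[-\nabla U(X_t)+C(X_t)\right]dt+dW_t,\qquad \dv\left(Ce^{-2U}\right)=0 .
\end{equation}
All of them preserve $\bpi$, and only the one with $C=0$ is reversible. The reversible choice is known to be the worst in the family, both for the spectral gap \cite{HMS} and for the asymptotic variance \cite{DLP,HNW,RS}.

Rey-Bellet and Spiliopoulos \cite{RS} compared these processes through the large deviations of the empirical measure,
\[
\pi_t=\frac1t\int_0^t\delta_{X_s}\,ds,\qquad \mathbb{P}\{\pi_t\approx\mu\}\asymp e^{-tI_C(\mu)} .
\]
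Their main theorem \cite[Theorem 2.2]{RS}, on which their other results rest, makes three assertions. First, $I_C(\mu)\ge I_0(\mu)$ for every probability measure $\mu$. Second, if $\mu$ has a smooth positive density, the difference is the energy of the solution of an elliptic equation. Third, for such $\mu$ the difference vanishes exactly when the flow of $C$ preserves $\mu$.

The proof in \cite{RS} starts from G\"artner's formula \cite{Gartner} for the rate function at a smooth positive density. The shortest later proof we know is that of Ferr\'e and Stoltz \cite[Theorem 3.3]{FS}, who build on \cite{BL} and treat a much wider class of diffusions. They substitute $u=\sqrt{d\mu/d\bpi}\,e^{\psi/2}$ in the Donsker--Varadhan variational formula and expand. For the counterpart for finite Markov chains see \cite{Bierkens,KJZ17}, for the inequality for general Markov processes see \cite{RS2}, and for a recent version with reflection see \cite{AWWZ}. Coghi, Chetrite and Touchette \cite{CCT} derive the result from the joint large deviations of density and current, and Duong and Zimmer \cite{DZ} derive it formally from a splitting of the Hamiltonian.

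These derivations of the gain compute with the logarithmic gradient of the density, recognize $I_0$ among the resulting terms, and check that a cross term vanishes. To reach arbitrary measures, as the first assertion requires, one needs a second argument. One can construct smooth approximations along which $I_C$ converges (lower semicontinuity alone is not enough), or compare principal eigenvalues as in \cite{BHN} and then use Legendre duality.

In this paper we replace both the computation and the second argument by the two identities
\begin{equation}\label{Eq:Two}
I_C=I_{-C},\qquad\qquad I_C+I_{-C}=2I_0+2K_C ,
\end{equation}
where $K_C\ge 0$ is defined in \eqref{Eq:K} below. The first holds because the empirical measure does not record the direction of time. The second is the parallelogram law, applied at each point of the state space. Neither involves a density or an explicit formula for $I_0$. The inequality and the exact gain are thus obtained together, for all measures. A density enters only at the end, to write $K_C$ in the notation of \cite{RS}.

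The ingredients have precedents. Time reversal of a stationary Markov process is classical \cite{Nelson}. It is the source of the orthogonality between symmetric and antisymmetric currents in macroscopic fluctuation theory \cite{MFT} and in \cite{KJZ18}, and it is remarked in \cite{DZ} that quadratic functionals can be split by polarization. Sums and differences of the unknowns of a problem and of its adjoint are also used in variational principles for convection--diffusion \cite{FP}. What is new here, to our knowledge, is to apply these devices directly to the test functions in the Donsker--Varadhan formula, so that the measure plays no role.

Section \ref{S:Main} contains the statements. The main theorem is proved in Section \ref{S:DV}. Section \ref{S:Obs}, which is not needed for the main theorem, treats observables and the asymptotic variance. Two statements of \cite{RS} on those topics need correction; see Remark \ref{R:Sign} and Example \ref{Ex:Torus}.

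\section{Main results}\label{S:Main}

We work under the hypothesis of \cite{RS}.

\medskip
\noindent\textbf{(H)} $E$ is a smooth, compact, connected Riemannian manifold without boundary. For some $\alpha\in(0,1)$, the potential $U$ is of class $\cC^{2+\alpha}$ and the vector field $C$ is of class $\cC^{1+\alpha}$, with $\dv(Ce^{-2U})=0$.
\medskip

Decreasing $\alpha$ if necessary, we use the same H\"older exponent for densities and observables. The generator of \eqref{Eq:SDE} is $\cL_C=\frac12\Delta+(C-\nabla U)\cdot\nabla$, and we put
\begin{equation}\label{Eq:H}
\cH_C(h)=e^{-h}\cL_Ce^{h}=\cL_0h+C\cdot\nabla h+\tfrac12|\nabla h|^2 .
\end{equation}
Our starting point is the same as in \cite{RS}. By \cite{DV,Gartner}, for every initial distribution, $\pi_t$ satisfies a large deviation principle in the space $\cP(E)$ of probability measures with the weak topology. The rate function has compact level sets and is given by
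\begin{equation}\label{Eq:DV}
I_C(\mu)=-\inf_{h\in\cC^2(E)}\int_E\cH_C(h)\,d\mu\ \in[0,\infty].
\end{equation}
(One may equally let $e^h$ range over all positive functions in the domain of the generator, since $\cC^2(E)$ is a core.) Deleting the term $\cL_0h$ from this formula defines
\begin{equation}\label{Eq:K}
K_C(\mu)=-\inf_{g\in\cC^2(E)}\int_E\left(C\cdot\nabla g+\tfrac12|\nabla g|^2\right)d\mu .
\end{equation}
The integrand vanishes for $g=0$ and is at least $-\frac12|C|^2$, so $0\le K_C(\mu)\le\frac12\int|C|^2d\mu$.

We use three textbook facts about an operator $\cA=\frac12\Delta+b\cdot\nabla$ on $E$ with $b\in\cC^{1+\alpha}$; see \cite{Friedman,GT,Pinsky}. The third is not used in the proof of the main theorem.

\begin{itemize}
\item[(F1)] \emph{Kolmogorov equation.} If $T_t$ is the semigroup of the diffusion generated by $\cA$ and $u\in\cC^{2+\alpha}$, then $T_tu$ is a classical solution of $\partial_tT_tu=\cA T_tu$ on $[0,\infty)\times E$.
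\item[(F2)] \emph{Fredholm alternative.} For $w\in\cC^{\alpha}$ there is exactly one constant $c$ such that $\cA g=w-c$ has a solution $g\in\cC^{2+\alpha}$, and $g$ is unique up to a constant. Consequently, if $\nu\in\cP(E)$ satisfies $\int\cA g\,d\nu=0$ for all $g\in\cC^2$, then $c=\int w\,d\nu$, and there is at most one such $\nu$.
\item[(F3)] \emph{Perron--Frobenius.} For $V\in\cC^\alpha$ there are $\lambda\in\mathbb R$ and $\phi\in\cC^{2+\alpha}$ with $(\cA+V)e^\phi=\lambda e^\phi$.
\end{itemize}

Our main theorem contains \cite[Theorem 2.2]{RS}, and gives the exact gain for every measure.

\begin{theorem}\label{T:Main}
Assume \textbf{(H)}. For every $\mu\in\cP(E)$,
\begin{equation}\label{Eq:Main}
I_C(\mu)=I_0(\mu)+K_C(\mu)\ \ge\ I_0(\mu).
\end{equation}
If $\mu$ has a positive density $p=e^{2G}\in\cC^{2+\alpha}(E)$, then $I_0(\mu)<\infty$ and
\begin{equation}\label{Eq:Gain}
K_C(\mu)=\frac12\int_E|\nabla\psi_C-\nabla U|^2\,d\mu ,
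\end{equation}
where $\psi_C$ is the solution, unique up to a constant, of
\begin{equation}\label{Eq:Psi}
\dv\left[p\left(-\nabla U+C+\nabla\psi_C\right)\right]=0 .
\end{equation}
For such $\mu$,
\[
I_C(\mu)=I_0(\mu)\quad\Longleftrightarrow\quad \dv(pC)=0\quad\Longleftrightarrow\quad C\cdot\nabla(G+U)=0 .
\]
\end{theorem}

The quadratic dependence on the strength of the drift, \cite[Theorem 2.3]{RS}, also extends to all measures.

\begin{theorem}\label{T:Quadratic}
Assume \textbf{(H)}. For every $\mu\in\cP(E)$ and $\delta\in\mathbb R$,
\[
I_{\delta C}(\mu)=I_0(\mu)+\delta^2K_C(\mu).
\]
Moreover, $K_C(\mu)=0$ if and only if $\int C\cdot\nabla g\,d\mu=0$ for all $g\in\cC^2(E)$.
\end{theorem}

We turn to the time average $f_t=\int f\,d\pi_t$ of a continuous observable $f$ with mean $\bar f=\int f\,d\bpi$. By the contraction principle its rate function is
\begin{equation}\label{Eq:Contraction}
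\tilde I_{f,C}(\ell)=\inf\Big\{I_C(\mu):\mu\in\cP(E),\ \int f\,d\mu=\ell\Big\}.
\end{equation}
This is convex in $\ell$, because \eqref{Eq:DV} is convex in $\mu$. It is finite on $(\min f,\max f)$ by Theorem \ref{T:Main}, because each such $\ell$ is the mean of $f$ under some smooth positive density. It therefore has a supporting line at each point of that interval.

\begin{theorem}\label{T:Observable}
Assume \textbf{(H)}. Let $f\in\cC^\alpha(E)$ and $\ell\in(\min f,\max f)$. Let $\beta$ be the slope of a supporting line of $\tilde I_{f,0}$ at $\ell$, and let $(\cL_0+\beta f)e^\phi=\lambda e^\phi$ as in \emph{(F3)}. Then the probability measure $\mu_\phi\propto e^{2\phi}\bpi$ is the unique minimizer in \eqref{Eq:Contraction} for the reversible process, and
\[
\tilde I_{f,C}(\ell)\ge\tilde I_{f,0}(\ell),\qquad\text{with equality if and only if } C\cdot\nabla\phi=0 .
\]
In particular, if equality holds, then $G=\phi-U$ satisfies $C\cdot\nabla(G+U)=0$ and
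\begin{equation}\label{Eq:Poisson}
\lambda-\beta f=\tfrac12\Delta(G+U)+\tfrac12|\nabla G|^2-\tfrac12|\nabla U|^2 .
\end{equation}
\end{theorem}

\begin{remark}\label{R:Sign}
This is \cite[Theorem 2.4]{RS} together with a converse. When equality holds, the supporting line of $\tilde I_{f,0}$ also supports $\tilde I_{f,C}$, so $\beta$ is the parameter called $\widehat\beta(\ell)$ there. In \cite{RS} the left side of \eqref{Eq:Poisson} is printed as $\widehat\beta f$. The eigenvalue equation from which it is derived there gives the sign and the additive constant shown here.
\end{remark}

Finally, let $\sigma^2_{f,C}=\lim_{t\to\infty}t\operatorname{Var}_{\bpi}(f_t)$ be the asymptotic variance. The comparison of variances and its case of equality are known from operator methods \cite{DLP,HNW}. We include the following form, with a direct proof, because the example below depends on it.

\begin{theorem}\label{T:Variance}
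Assume \textbf{(H)}. Let $f\in\cC^\alpha(E)$, and let $h_C$ solve $-\cL_Ch_C=f-\bar f$. Then
\[
\sigma^2_{f,0}-\sigma^2_{f,C}=\int_E|\nabla h_0-\nabla h_C|^2\,d\bpi ,
\]
and this vanishes if and only if $C\cdot\nabla h_0=0$.
\end{theorem}

It is stated in \cite[Theorem 2.7]{RS} that $\sigma^2_{f,C}<\sigma^2_{f,0}$ whenever $\tilde I_{f,C}>\tilde I_{f,0}$ in a punctured neighborhood of $\bar f$. The argument given there concludes under a different condition, recorded in \cite[Remark 2.8]{RS}. The statement as printed is false.

\begin{example}\label{Ex:Torus}
On the flat torus $\mathbb R^2/(2\pi\mathbb Z)^2$ take
\[
U=0,\qquad C(x,y)=(\sin y,-\sin x),\qquad f(x,y)=\cos x+\cos y .
\]
Then $\dv C=0$, $\bar f=0$, $h_0=2f$ and $C\cdot\nabla f=0$. By Theorem \ref{T:Variance}, $\sigma^2_{f,C}=\sigma^2_{f,0}$.

Now suppose that $\tilde I_{f,C}(\ell)=\tilde I_{f,0}(\ell)$ for some $\ell\in(-2,2)$. By (F3) on the circle, in Theorem \ref{T:Observable} we may take $\phi(x,y)=a(x)+a(y)$, where $\frac12a''+\frac12(a')^2+\beta\cos x$ is constant. The condition $C\cdot\nabla\phi=0$ reads $a'(x)\sin y=a'(y)\sin x$. Setting $y=\pi/2$ gives $a'(x)=\kappa\sin x$ for some $\kappa$. Hence
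\[
\left(\beta+\tfrac12\kappa\right)\cos x+\tfrac12\kappa^2\sin^2x
\]
is constant, which forces $\kappa=0$. So $\mu_\phi=\bpi$ and $\ell=\int f\,d\mu_\phi=0$. Thus the rate function strictly increases at every $\ell\in(-2,2)\setminus\{0\}$, while the variance is unchanged.
\end{example}

\section{The Donsker--Varadhan functional}\label{S:DV}

We prove the two identities in \eqref{Eq:Two}. Note that $-C$ satisfies \textbf{(H)} whenever $C$ does.

\begin{lemma}\label{L:Reversal}
$I_C=I_{-C}$ on $\cP(E)$.
\end{lemma}

\begin{proof}
We recall why reversing time changes $C$ into $-C$. For $u,v\in\cC^2$, \textbf{(H)} gives $\int C\cdot\nabla(uv)\,d\bpi=0$, and so
\begin{equation}\label{Eq:Adjoint}
\int v\,\cL_Cu\,d\bpi=\int\left(-\tfrac12\nabla u\cdot\nabla v+v\,C\cdot\nabla u\right)d\bpi=\int u\,\cL_{-C}v\,d\bpi .
\end{equation}
Let $T^{\pm C}_t$ be the two semigroups. By (F1) and \eqref{Eq:Adjoint}, $\int(T^C_su)(T^{-C}_{t-s}v)\,d\bpi$ does not depend on $s\in[0,t]$ when $u,v$ are smooth. Hence $\bpi(dx)T_t^C(x,dy)=\bpi(dy)T_t^{-C}(y,dx)$. By the Markov property, if $X$ is the stationary process for $C$, then $(X_{t-s})_{0\le s\le t}$ has the law of the stationary process for $-C$.

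A path and its reversal have the same empirical measure. So $\pi_t$ has the same law under the two stationary processes, for every $t$. A family of laws has at most one rate function \cite[Lemma 4.1.4]{DemboZeitouni}, and the lemma follows.
\end{proof}

\begin{lemma}\label{L:Parallelogram}
$I_C+I_{-C}=2I_0+2K_C$ on $\cP(E)$.
\end{lemma}

\begin{proof}
By \eqref{Eq:H} and the parallelogram law, for all $h,g\in\cC^2$,
\[
\cH_C(h+g)+\cH_{-C}(h-g)=2\,\cH_0(h)+2\left(C\cdot\nabla g+\tfrac12|\nabla g|^2\right).
\]
Integrate against $\mu$ and take the infimum over $(h,g)$. The map $(h,g)\mapsto(h+g,h-g)$ is a bijection of $\cC^2\times\cC^2$, so on each side the two terms are minimized independently. All four infima lie in $[-\infty,0]$, so the sums are well defined.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
The two lemmas give \eqref{Eq:Main}.

Now let $\mu$ have a positive density $p=e^{2G}\in\cC^{2+\alpha}$. Integration by parts gives
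\[
\int\cH_0(h)\,d\mu=\int\left(\tfrac12|\nabla h|^2-\nabla(G+U)\cdot\nabla h\right)d\mu .
\]
This is bounded below uniformly in $h$, so $I_0(\mu)<\infty$.

In terms of $\xi=\psi_C-U$, equation \eqref{Eq:Psi} reads $\dv(p\nabla\xi)=-\dv(pC)$. It has a solution, unique up to a constant, by (F2) with $b=\nabla G$, $\nu=\mu$ and $w=-\dv(pC)/(2p)$. The equation says that $\int C\cdot\nabla g\,d\mu=-\int\nabla\xi\cdot\nabla g\,d\mu$ for all $g\in\cC^2$. Therefore
\[
K_C(\mu)=\sup_{g}\ \frac12\int\left(|\nabla\xi|^2-|\nabla g-\nabla\xi|^2\right)d\mu=\frac12\int|\nabla\xi|^2\,d\mu ,
\]
which is \eqref{Eq:Gain}. This vanishes exactly when $\xi$ is constant, that is, when $\dv(pC)=0$. Finally, by \textbf{(H)},
\[
\dv(pC)=\dv\big(e^{2(G+U)}\,Ce^{-2U}\big)=2p\,C\cdot\nabla(G+U). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Quadratic}]
The case $\delta=0$ is trivial. For $\delta\ne0$, replacing $g$ by $\delta g$ in \eqref{Eq:K} gives $K_{\delta C}=\delta^2K_C$, and we apply \eqref{Eq:Main} to $\delta C$. If the linear term in \eqref{Eq:K} has integral zero for all $g$, then $K_C(\mu)=0$. If its integral is nonzero for some $g$, then a small multiple of $g$ of suitable sign shows that $K_C(\mu)>0$.
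\end{proof}

\begin{remark}
If \eqref{Eq:DV} is taken as the definition of $I_C$, Lemma \ref{L:Reversal} can also be proved without the large deviation principle. Given $h\in\cC^{2+\alpha}$, put $V=-\cH_C(h)$, so that $(\cL_C+V)e^h=0$. By (F3), $(\cL_{-C}+V)e^{\phi}=\lambda e^{\phi}$ for some $\lambda$ and $\phi$. Integrating against $e^h\bpi$ and using \eqref{Eq:Adjoint} gives $\lambda=0$, that is, $\cH_{-C}(\phi)=\cH_C(h)$. Since $\cC^{2+\alpha}$ is dense in $\cC^2$, this gives $I_{-C}\ge I_C$, and equality follows by symmetry.
\end{remark}

\section{Large deviations for observables and the asymptotic variance}\label{S:Obs}

\subsection{Large deviations for observables}
Since \eqref{Eq:Main} holds for all measures, we need no information on the regularity of the minimizers for the irreversible process.

\begin{proof}[Proof of Theorem \ref{T:Observable}]
The inequality follows from \eqref{Eq:Main}. The infima defining $\tilde I_{f,0}(\ell)$ and $\tilde I_{f,C}(\ell)$ are finite. They are attained, because the level sets are compact and the constraint is closed.

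Let $\mu$ be a minimizer for $\tilde I_{f,0}(\ell)$. By the choice of $\beta$, it minimizes
\[
\Phi(\nu)=I_0(\nu)+\lambda-\beta\int f\,d\nu=I_0(\nu)+\int\cH_0(\phi)\,d\nu
\]
over all $\nu\in\cP(E)$. Writing $h=\phi+g$ in \eqref{Eq:DV}, we find
\[
\Phi(\nu)=-\inf_{g\in\cC^2}\int\left(\cA g+\tfrac12|\nabla g|^2\right)d\nu,\qquad \cA=\tfrac12\Delta+\nabla(\phi-U)\cdot\nabla .
\]
Thus $\Phi\ge0$. As in the proof of Theorem \ref{T:Quadratic}, $\Phi(\nu)=0$ exactly when $\int\cA g\,d\nu=0$ for all $g$. The measure $\mu_\phi$ has this property, by integration by parts, and by (F2) no other measure does. Hence $\mu=\mu_\phi$.

By \eqref{Eq:Main}, and since the infimum for $C$ is attained, $\tilde I_{f,C}(\ell)=\tilde I_{f,0}(\ell)$ if and only if $K_C$ vanishes at some minimizer for $\tilde I_{f,0}(\ell)$. This means $K_C(\mu_\phi)=0$, which by Theorem \ref{T:Main} is the condition $C\cdot\nabla\phi=0$. Equation \eqref{Eq:Poisson} is the identity $\lambda-\beta f=\cH_0(\phi)$ written with $\phi=G+U$.
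\end{proof}

\subsection{Asymptotic variance}
Here it is simplest to work with the Poisson equation.

\begin{proof}[Proof of Theorem \ref{T:Variance}]
By (F2) and \eqref{Eq:Adjoint}, $h_C\in\cC^{2+\alpha}$ exists and is unique up to a constant. It\^o's formula gives
\[
t(f_t-\bar f)=h_C(X_0)-h_C(X_t)+M_t,
\]
where $M$ is a martingale with $M_0=0$ and quadratic variation $\int_0^t|\nabla h_C|^2(X_s)\,ds$. Since $h_C$ is bounded, $\sigma^2_{f,C}=\int|\nabla h_C|^2d\bpi$.

Multiply the equation $\cL_Ch_C=\cL_0h_0$ by $h_C$ and integrate against $\bpi$. By \eqref{Eq:Adjoint}, and because $\int C\cdot\nabla(h_C^2)\,d\bpi=0$, we get $\int|\nabla h_C|^2d\bpi=\int\nabla h_0\cdot\nabla h_C\,d\bpi$. Expanding $\int|\nabla h_0-\nabla h_C|^2d\bpi$ now gives the stated identity. This integral vanishes exactly when $h_0-h_C$ is constant. By uniqueness, that is the case exactly when $\cL_Ch_0=\cL_0h_0$, that is, when $C\cdot\nabla h_0=0$.
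\end{proof}

\section{Conclusions}

The rate function of the empirical measure is even in the irreversible drift, by time reversal. Its even part is $I_0+K_C$, by the parallelogram law. These two facts prove the theorem of Rey-Bellet and Spiliopoulos and extend their formula for the gain to every probability measure. For a given observable, the rate function fails to improve exactly when a principal eigenfunction of the reversible problem is conserved by $C$. The variance fails to improve exactly when the solution of the reversible Poisson equation is conserved by $C$. Example \ref{Ex:Torus} shows that these are different conditions.

\end{document}
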